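\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\widetilde{\rm E}(2)}
\newcommand{\SU}{{\rm SU}(2)}
\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\title{Stable minimal surfaces and the embedded Calabi--Yau problem in $\E$ and $\SU$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Lie groups $\E$ and $\SU$ with a left-invariant metric whose Milnor constants $c_1\geq c_2\geq c_3\geq 0$ satisfy $c_1\leq 4c_2$. The scalar curvature may be negative, and it is so for every non-flat metric on $\E$. We prove that $\SU$ then contains no complete two-sided stable minimal surface, and that those in $\E$ form an explicit family of planes. We deduce the embedded Calabi--Yau conjecture for these metrics on $\E$: every complete embedded minimal surface of finite topology, or of positive injectivity radius, is proper. We also obtain a strong half-space theorem.
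\end{abstract}

\section{Introduction}

It is well known that planes are the only complete two-sided stable minimal surfaces in $\R^3$ \cite{dCP,FCS,Pog}. Two other basic theorems rest on this fact. One is the strong half-space theorem of Hoffman and Meeks \cite{HM}. The other is the solution by Colding and Minicozzi \cite{CM3} of the embedded Calabi--Yau problem: a complete embedded minimal surface of finite topology in $\R^3$ is proper. Meeks and Rosenberg \cite{MR} extended the latter to surfaces of positive injectivity radius.

In other homogeneous $3$-manifolds properness can fail, as it does in $\mathbb{H}^2\times\R$ \cite{RT}. Meeks, P\'erez and Tinaglia \cite[Conjecture 15.31]{MPT} conjectured that it holds in a metric Lie group $X$ as soon as the mean curvature of the surface is at least the critical mean curvature of $X$; see also \cite{CMT}. For minimal surfaces this concerns the groups whose critical mean curvature is zero. One of them is the universal cover $\E$ of the group of orientation-preserving motions of the plane. A companion conjecture states that no left-invariant metric on $\SU$ admits a complete stable surface of constant mean curvature \cite{MP1,MPT}.

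For minimal surfaces, both questions are well understood when the scalar curvature is non-negative \cite{MPR1,MP2}. However, every non-flat metric Lie group diffeomorphic to $\R^3$ has negative scalar curvature \cite{Mil}, and there the available results impose further conditions on the surface. Daniel, Meeks and Rosenberg \cite{DMR} proved properness in unimodular groups for surfaces that miss a coset of a normal subgroup $\R^2$, and in ${\rm Nil}_3$ for surfaces that miss an entire minimal graph. Stable surfaces in the spaces $\mathbb{E}(\kappa,\tau)$ have been studied under parabolicity or quadratic area growth in \cite{MaPR,Man}. We have found in the literature no non-flat homogeneous manifold diffeomorphic to $\R^3$ for which the Colding--Minicozzi theorem is established.

In this paper we establish it for an interval of metrics on $\E$. A left-invariant metric on $\E$ or $\SU$ is described by three constants $c_1\geq c_2\geq c_3\geq0$, with $c_2>0$, where $c_3=0$ corresponds to $\E$. Our hypothesis is
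\begin{equation}\label{hyp}
c_1\leq 4c_2 .
\end{equation}
It involves only the ambient metric, and places no restriction on $c_3$.

In Section 3 we prove that, under \eqref{hyp}, \emph{there is no complete two-sided stable minimal surface in $\SU$, and any such surface in $\E$ is a plane}. Here the planes of $\E$ are the explicit, in general corrugated, surfaces of Definition \ref{planes}.

The proof works with the left-invariant Gauss map. We first insert in the stability inequality the norm of the Jacobi functions that come from right-invariant fields. This bounds a weighted energy of the Gauss map. Then we show that, up to an exact form of controlled size, this energy dominates the negative of the curvature that the surface inherits from a second, more symmetric, left-invariant metric. We conclude by Castillon's form \cite{Cas} of Pogorelov's argument. Killing Jacobi functions were used on parabolic stable surfaces in \cite{MaPR}. The idea of applying Pogorelov's argument in a background metric is familiar from the theory of elliptic parametric integrands, see \cite{CM1}.

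Section 4 contains the applications. Under \eqref{hyp}, \emph{two disjoint properly immersed minimal surfaces in $\E$ are parallel planes}, and \emph{every complete embedded minimal surface in $\E$ of finite topology, or of positive injectivity radius, is proper}.

We do not settle the two conjectures in full. The metrics with $c_1>4c_2$, and the surfaces of non-zero mean curvature, are not covered by our results.

\section{Setup}

This section collects the equations of a minimal surface in terms of its Gauss map, and describes the planes of $\E$. Surfaces are connected and have no boundary, unless otherwise stated.

\subsection*{The Gauss map of a minimal surface}

Let $X$ be $\E$ or $\SU$, with a left-invariant metric $g$. By \cite{Mil}, after a homothety there is a left-invariant orthonormal frame $\{E_1,E_2,E_3\}$, which we declare positive, such that
\begin{equation}\label{bracket}
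[U,V]=C(U\times V),\qquad C={\rm diag}(k^2,1,\varepsilon),\qquad k\geq1,\quad 0\leq\varepsilon\leq1,
\end{equation}
for left-invariant $U,V$. We have $\varepsilon=0$ exactly for $\E$, and \eqref{hyp} reads $k\leq2$. We identify tangent vectors with elements of $\R^3$ by means of this frame. The Levi-Civita connection is given on left-invariant fields by
\begin{equation}\label{conn}
\overline\nabla_UV=(MU)\times V,\qquad M=\tfrac12({\rm tr}\,C)\,I-C.
\end{equation}
The dual coframe $\theta=(\theta^1,\theta^2,\theta^3)$ satisfies $d\theta^3=-\varepsilon\,\theta^1\wedge\theta^2$.

Let $\psi:\Sigma\to X$ be a two-sided minimal immersion with unit normal $\sum\nu_iE_i$. The map $\nu=(\nu_1,\nu_2,\nu_3):\Sigma\to\mathbb{S}^2$ is its \emph{left-invariant Gauss map}. We write
$$JU=\nu\times U,\qquad *\alpha=-\alpha\circ J,\qquad c=\langle C\nu,\nu\rangle ,$$
and regard $\theta$ as an $\R^3$-valued $1$-form on $\Sigma$. Thus $\alpha\wedge\beta=\langle *\alpha,\beta\rangle\,dA$ for any $1$-forms $\alpha,\beta$, and $d\theta^3=-\varepsilon\nu_3\,dA$.

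It is known that $\nu$ is harmonic for a conformal, possibly singular, metric on $\mathbb{S}^2$; see \cite{MP1,Zan}. We only need the following first order equation.

\begin{lem}
On any two-sided minimal surface in $X$,
\begin{equation}\label{gauss}
*d\nu=\nu\times d\nu+c\,\theta .
\end{equation}
\end{lem}

\begin{proof}
Let $A$ be the shape operator, and let $M^\top$ be the tangential block of $M$. By \eqref{conn}, $d\nu=-A+JM^\top=JW$, where $W=JA+M^\top$. Since $A$ is symmetric and traceless, so is $JA$. Hence $W$ is symmetric, with trace ${\rm tr}\,M-\langle M\nu,\nu\rangle=c$. This gives $WJ+JW=cJ$, and so $*d\nu=-JWJ=cI-W$. As $\nu\times d\nu=-W$, we obtain \eqref{gauss}.
\end{proof}

The Jacobi operator of $\Sigma$ is $L=\Delta+P$, with $P=|A|^2+{\rm Ric}(\nu,\nu)$. The surface is \emph{stable} if $\int_\Sigma(|dv|^2-Pv^2)\,dA\geq0$ for every smooth $v$ with compact support.

\subsection*{The planes of $\E$}

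When $\varepsilon=0$ we can take $X=\R^3$, with coordinates $(x_1,x_2,z)$ and
$$\theta^1=k(\cos kz\,dx_1+\sin kz\,dx_2),\quad \theta^2=-\sin kz\,dx_1+\cos kz\,dx_2,\quad\theta^3=dz.$$
The volume form is $k\,dx_1\,dx_2\,dz$, and the translations in $(x_1,x_2)$ are isometries. The metric is flat only for $k=1$. Put $a(\vartheta)=(k^{-2}\cos^2\vartheta+\sin^2\vartheta)^{1/2}$, and for $\varphi,t\in\R$ define
\begin{equation}\label{sfun}
s_{\varphi,t}=x_1\cos\varphi+x_2\sin\varphi+t\int_0^z a(\varphi-kr)\,dr .
\end{equation}

\begin{defi}\label{planes}
A \emph{plane} of $\E$ is a level set of $z$, in which case it is called \emph{horizontal}, or of some $s_{\varphi,t}$. Level sets of the same function are called \emph{parallel}.
\end{defi}

The unit normal to the level sets of $s_{\varphi,t}$ is
\begin{equation}\label{normal}
\frac{\big(k^{-1}\cos\vartheta,\ \sin\vartheta,\ t\,a(\vartheta)\big)}{a(\vartheta)\sqrt{1+t^2}},\qquad \vartheta=\varphi-kz .
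\end{equation}

\begin{lem}\label{lemplanes}
Planes are minimal and stable. Two disjoint planes are parallel.
\end{lem}

\begin{proof}
In the coordinates $(x_1,x_2,z)$, the components of the field \eqref{normal} depend only on $z$, and the last one is constant. So this field is divergence free, and so is $E_3=\partial_z$. Hence planes are leaves of minimal foliations, and in particular they are stable.

The function $s_{\varphi,t}$ differs by a bounded function from the linear function $x_1\cos\varphi+x_2\sin\varphi+t\bar az$, where $\bar a$ is the mean value of $a$. For two non-parallel planes the associated linear functions (or $z$) are independent. Then the function defining one plane is unbounded above and below on the other, and the planes meet.
\end{proof}

Each family of parallel planes $\{s={\rm const}\}$ has \emph{adapted coordinates} $(q,s)\in\R^2\times\R$. For $s=z$ we take $q=(x_1,x_2)$, and for $s=s_{\varphi,t}$ we take $q=(-x_1\sin\varphi+x_2\cos\varphi,\,z)$. In both cases the coefficients of $g$ are periodic functions of $z$ alone. So $g$ is uniformly equivalent to the Euclidean metric of these coordinates, and has bounded derivatives.

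The area of a graph $s=\sigma(q)$ is $\int\Phi(q,\sigma,\nabla\sigma)\,dq$, where $\Phi(q,s,p)=k\,|ds-p_1dq_1-p_2dq_2|_g$ has positive definite Hessian in $p$. For $s=s_{\varphi,t}$, the function $\Phi$ does not depend on $s$, and constants solve the Euler--Lagrange equation. So this equation is
\begin{equation}\label{mse}
{\rm div}\,B(q,\nabla\sigma)=0,\qquad B(q,p)=\Phi_p(q,p)-\Phi_p(q,0).
\end{equation}
For $s=z$ we have $\Phi_p=0$ at $p=0$, and $\Phi_s=O(|p|^2)$. In both cases, then, a minimal graph with $|\nabla\sigma|\leq1$ satisfies
\begin{equation}\label{lin}
{\rm div}({\bf a}\nabla\sigma)={\bf b},\qquad |{\bf b}|\leq C_0|\nabla\sigma|^2,\qquad C_0^{-1}I\leq{\bf a}\leq C_0I,
\end{equation}
for a symmetric matrix function ${\bf a}$, and a constant $C_0$ that depends only on the family of planes.

\section{Complete stable minimal surfaces}

Our goal in this section is the following classification.

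\begin{teo}\label{main}
Assume that $k\leq2$, and let $\Sigma$ be a complete two-sided stable minimal surface immersed in $X$. Then $X=\E$ and $\Sigma$ is a plane.
\end{teo}

Some comments on this statement are in order.
\begin{enumerate}
\item No assumption is made on the embeddedness, the topology, the conformal type or the area growth of $\Sigma$.
\item The scalar curvature of $X$ is $2(\mu_1\mu_2+\mu_2\mu_3+\mu_3\mu_1)$, where the $\mu_i$ are the eigenvalues of $M$. It is non-negative exactly when $k\leq1+\sqrt\varepsilon$. Hence the theorem includes all the metrics of non-negative scalar curvature, together with those in the region $1+\sqrt\varepsilon<k\leq2$.
\item The bound $k\leq2$ is not needed until Lemma \ref{estimates}.
\end{enumerate}

\subsection*{The energy of the Gauss map}

Define $\Gamma=0$ where $c=0$, and elsewhere
\begin{equation}\label{Gamma}
\Gamma=\frac1c\left(\varepsilon|d\nu_1|^2+\varepsilon k^2|d\nu_2|^2+k^2|d\nu_3|^2\right).
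\end{equation}

\begin{pro}\label{energy}
If $\Sigma$ is stable, then for every smooth $\chi$ with compact support
\begin{equation}\label{stab}
\int_\Sigma\Gamma\chi^2\,dA\leq\int_\Sigma c\,|d\chi|^2\,dA .
\end{equation}
\end{pro}

\begin{proof}
Let $T:\Sigma\to{\rm GL}(3,\R)$ be the transpose of ${\rm Ad}_{\psi^{-1}}$. The components of $T\nu$ are the normal components of right-invariant fields, which are Killing. Therefore $f=C^{1/2}T\nu$ satisfies $Lf=0$.

By \eqref{bracket}, the transpose of ${\rm ad}_U$ is the map $\xi\mapsto C\xi\times U$. Since $C\xi\times U$ is orthogonal to $C\xi$, the matrices $T$ preserve the form $\langle C\cdot,\cdot\rangle$. In particular $|f|^2=c$. Moreover,
$$d(T\nu)=TD,\qquad D=d\nu-C\nu\times\theta ,$$
and \eqref{gauss} gives $\nu\times D=\nu\times d\nu+c\,\theta=*d\nu$. Hence, for any tangent vector $U$,
\begin{align*}
|f|^2|df(U)|^2-\langle f,df(U)\rangle^2&=|C^{1/2}\nu\times C^{1/2}D(U)|^2\\
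&=\langle({\rm cof}\,C)\,{*d\nu}(U),\,{*d\nu}(U)\rangle ,
\end{align*}
where ${\rm cof}\,C={\rm diag}(\varepsilon,\varepsilon k^2,k^2)$. Summing over an orthonormal basis, we find that $|df|^2-|d\sqrt c\,|^2=\Gamma$ wherever $c>0$.

Now let $w=\sqrt{c+\delta}$, with $\delta>0$. From $\frac12\Delta c=|df|^2-Pc$ we get
$$wLw=|df|^2-|dw|^2+\delta P\geq\Gamma+\delta P$$
on all of $\Sigma$. Stability applied to $w\chi$ gives $\int wLw\,\chi^2\,dA\leq\int w^2|d\chi|^2\,dA$. Letting $\delta\to0$ we obtain \eqref{stab}.
\end{proof}

\subsection*{An auxiliary metric}

Consider on $X$ the left-invariant metric
$$g_0=k^{-2}(\theta^1)^2+(\theta^2)^2+(\theta^3)^2 .$$
Its orthonormal frame $\{kE_1,E_2,E_3\}$ has structure constants $(k,k,k\varepsilon)$. So $g_0$ is a Berger metric if $\varepsilon>0$, and it is the Euclidean metric of the coordinates $(x_1,x_2,z)$ if $\varepsilon=0$. The surface $\Sigma$ need not be minimal for $g_0$. We denote by $K_0$, $dA_0$ and $|\cdot|_0$ the curvature, area form and norm that $g_0$ induces on $\Sigma$. Symbols without a subscript always refer to $g$.

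Set
$$u=\nu_3,\qquad F^2=k^2\nu_1^2+\nu_2^2,\qquad\rho^2=F^2+u^2=1+(k^2-1)\nu_1^2 ,$$
with $F,\rho\geq0$. Then $1\leq\rho\leq k$ and $c=F^2+\varepsilon u^2\leq\rho^2$. On each tangent plane of $\Sigma$, the eigenvalues of $g_0$ with respect to $g$ are $1$ and $\rho^2/k^2$. Hence
\begin{equation}\label{compare}
dA_0=\frac\rho k\,dA,\qquad|d\chi|\leq|d\chi|_0 .
\end{equation}

Let $Z=\{F=0\}\subset\Sigma$. On $\Sigma\setminus Z$ we consider the angle $\vartheta=\arg(k\nu_1+i\nu_2)$ and the $1$-forms
$$\eta=d\vartheta+k(1-\varepsilon)\theta^3,\qquad\alpha=\Big(\frac u\rho-u\Big)\eta .$$
Since $d\vartheta=k(\nu_1d\nu_2-\nu_2d\nu_1)/F^2$, the third component of \eqref{gauss} gives
\begin{equation}\label{eta}
\eta=\frac k{F^2}\left(*du-\varepsilon\rho^2\theta^3\right).
\end{equation}

\begin{lem}\label{curv}
The form $\alpha$ extends by zero to a locally Lipschitz $1$-form on $\Sigma$. On $\Sigma\setminus Z$,
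\begin{equation}\label{K0}
-K_0\,dA_0=\big(\langle*du,\eta\rangle-k\varepsilon(1-\varepsilon)u^2\big)\,dA+d\alpha .
\end{equation}
\end{lem}

\begin{proof}
We have $1-1/\rho=(k^2-1)\nu_1^2/(\rho+\rho^2)$, and $\nu_1^2\nu_j/F^2$ is a Lipschitz function of $\nu$ for $j=1,2$. This proves the first claim.

In the frame $\{kE_1,E_2,E_3\}$, the unit normal of $\Sigma$ for $g_0$ is $n=(k\nu_1,\nu_2,u)/\rho$. The vectors $e_1=(-\sin\vartheta,\cos\vartheta,0)$ and $e_2=n\times e_1$ form a positive $g_0$-orthonormal frame of $\Sigma\setminus Z$. Let $M_0$ be the matrix in \eqref{conn} for the constants $(k,k,k\varepsilon)$. The connection form of $\{e_1,e_2\}$ is
$$\omega(U)=\langle de_1(U),e_2\rangle+\langle M_0U,n\rangle=n_3\,d\vartheta(U)+k(1-\varepsilon)n_3\,\theta^3(U),$$
where we used that $\langle U,n\rangle=0$ in this frame. That is, $\omega=(u/\rho)\eta=u\eta+\alpha$. Therefore
$$-K_0\,dA_0=d\omega=du\wedge\eta+u\,d\eta+d\alpha .$$
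Since $d\eta=-k\varepsilon(1-\varepsilon)u\,dA$, this is \eqref{K0}.
\end{proof}

The next lemma compares the terms of \eqref{K0} with $\Gamma$.

\begin{lem}\label{estimates}
If $k\leq2$, then on $\Sigma\setminus Z$
$$\langle*du,\eta\rangle\leq\frac\Gamma k,\qquad\quad\frac k\rho\,|\alpha|^2\leq\frac\Gamma5 .$$
\end{lem}

\begin{proof}
Define the $1$-form $\zeta=k^2\nu_1d\nu_2-\nu_2d\nu_1$ and the functions
$$b=\frac{\nu_1^2+\nu_2^2}{F^2},\qquad e=\frac{\varepsilon\rho^2}c,\qquad m=\frac{(k^2-1)\nu_1\nu_2u}{F^2},\qquad x=\frac{|du|}F,\qquad y=\frac{|\zeta|}{\rho F}.$$
We have $b,e\in[0,1]$, and $|m|\leq(k^2-1)/(2k)<1$. Also $\rho^2b=\nu_1^2+\nu_2^2+bu^2\leq1$, so that $\rho b\leq\sqrt b$.

Using $\nu_1d\nu_1+\nu_2d\nu_2=-u\,du$, one checks by expansion the two identities
$$F^2\big(|d\nu_1|^2+k^2|d\nu_2|^2\big)=k^2u^2|du|^2+|\zeta|^2,\qquad\nu_1d\nu_2-\nu_2d\nu_1=b\,\zeta+m\,du .$$
The first one turns \eqref{Gamma} into
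\begin{equation}\label{G2}
\Gamma=k^2x^2+e\,y^2 .
\end{equation}
The second one and \eqref{gauss} give $c\,\theta^3=*du-b\,\zeta-m\,du$. So \eqref{eta} becomes
\begin{equation}\label{eta2}
\frac{F^2}k\,\eta=(1-e)\,{*du}+e\,m\,du+e\,b\,\zeta .
\end{equation}

The forms $du$ and $*du$ are orthogonal and have the same norm. Hence, as $k^2\leq4$,
$$\frac1k\langle*du,\eta\rangle\leq(1-e)x^2+e\,xy\leq x^2+\frac{e\,y^2}4\leq\frac\Gamma{k^2},$$
which is the first inequality.

Next, $(1-e)^2+e^2m^2\leq1$, so \eqref{eta2} implies $F|\eta|/k\leq x+e\sqrt b\,y$. By \eqref{G2} and the Cauchy--Schwarz inequality,
$$F^2|\eta|^2\leq(1+k^2eb)\,\Gamma\leq(1+4b)\,\Gamma .$$
We also have $\rho^2-1=(1-b)F^2$, and $\rho^2\leq1+3(1-u^2)$, that is, $u^2\leq(4-\rho^2)/3$. Therefore
\begin{align*}
\frac k\rho|\alpha|^2=\frac{k\,u^2(\rho-1)^2}{\rho^3}\,|\eta|^2
&\leq\frac{2u^2}{\rho^3}\cdot\frac{\rho-1}{\rho+1}\,(1-b)(1+4b)\,\Gamma\\
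&\leq\frac23\cdot\frac{2+\rho}{\rho(1+\rho)}\cdot\frac{(2-\rho)(\rho-1)}{\rho^2}\cdot(1-b)(1+4b)\,\Gamma .
\end{align*}
For $1\leq\rho\leq2$, the three non-constant factors in front of $\Gamma$ are at most $3/2$, $1/8$ and $25/16$. The second of these bounds is equivalent to $(3\rho-4)^2\geq0$. The product is at most $25/128<1/5$.
\end{proof}

\subsection*{The classification}

We shall use the following theorem of Castillon \cite{Cas}. \emph{Let $(\Sigma,g_0)$ be a complete non-compact surface. If there is $a_0>1/4$ such that $\int(|d\chi|_0^2+a_0K_0\chi^2)\,dA_0\geq0$ for all compactly supported $\chi$, then $\Sigma$ is conformally equivalent to $\C$ or to $\C\setminus\{0\}$.}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $Z=\Sigma$. Then $\theta^3=0$ on $\Sigma$, and so $0=d\theta^3=\mp\varepsilon\,dA$. Thus $X=\E$ and $z$ is constant on $\Sigma$. By completeness, $\Sigma$ is a horizontal plane.

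Otherwise $Z$ has measure zero, because minimal surfaces in $X$ are real analytic. Given a smooth $\chi$ with compact support, write
$$G=\int_\Sigma\Gamma\chi^2\,dA,\qquad\mathcal{E}(\chi)=\int_\Sigma|d\chi|_0^2\,dA_0 .$$
By \eqref{compare} we have $c|d\chi|^2dA\leq k\rho\,|d\chi|_0^2\,dA_0$. So Proposition \ref{energy} yields
\begin{equation}\label{GE}
G\leq k^2\mathcal{E}(\chi).
\end{equation}

Multiply \eqref{K0} by $\chi^2$ and integrate. Stokes' theorem applies to $\chi^2\alpha$, since $\alpha$ is locally Lipschitz. Using Lemma \ref{estimates}, \eqref{compare} and \eqref{GE}, we obtain
\begin{align*}
-\int_\Sigma K_0\chi^2\,dA_0&\leq\frac Gk+2\int_\Sigma|\chi|\,|\alpha|\,|d\chi|\,dA\\
&\leq\frac Gk+2\left(\int_\Sigma\frac k\rho|\alpha|^2\chi^2\,dA\right)^{1/2}\left(\int_\Sigma\frac\rho k|d\chi|^2\,dA\right)^{1/2}\\
&\leq\frac Gk+\frac2{\sqrt5}\sqrt{G\,\mathcal{E}(\chi)}\ \leq\ k\Big(1+\frac2{\sqrt5}\Big)\mathcal{E}(\chi)\ \leq\ \frac{19}5\,\mathcal{E}(\chi).
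\end{align*}
The metric induced by $g_0$ is complete, and $5/19>1/4$. By Castillon's theorem, $(\Sigma,g_0)$ is compact or parabolic. In both cases there are compactly supported functions $\chi_j$ that converge to $1$ locally uniformly, with $\mathcal{E}(\chi_j)\to0$. Then \eqref{GE} shows that $\Gamma=0$ on $\Sigma\setminus Z$.

If $\varepsilon>0$, it follows from \eqref{Gamma} that $\nu$ is constant. Then \eqref{gauss} gives $c\,\theta=0$, which is absurd because $c>0$.

Hence $\varepsilon=0$, and $u$ is a constant with $|u|<1$. By \eqref{eta}, $d\vartheta+k\,dz=\eta=0$. So $\varphi=\vartheta+kz$ is constant, and $\nu$ is the field \eqref{normal} for $t=u/\sqrt{1-u^2}$. Thus $s_{\varphi,t}$ is constant on $\Sigma$. Being complete, $\Sigma$ covers a plane, and so it is that plane.
\end{proof}

\noindent{\it Remark 1:} Inequality \eqref{GE} holds for every $k$. So, for any left-invariant metric on $\E$ or $\SU$, the conclusion of Theorem \ref{main} holds for the complete stable surfaces that are compact or parabolic. The role of \eqref{hyp} is to exclude hyperbolic conformal type. As $k\to\infty$ the rescaled metrics converge to that of ${\rm Nil}_3$, which does contain complete stable minimal surfaces of hyperbolic type, such as the rotational entire graph.

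\section{Applications}

We now derive from Theorem \ref{main} the analogues in $\E$ of the theorems of Hoffman--Meeks and Colding--Minicozzi.

\subsection*{Half-space theorems}

The first result holds for every $k$. For horizontal planes it is due to Daniel, Meeks and Rosenberg \cite{DMR}, and another proof was given by Zang \cite{Zan}.

\begin{pro}\label{half}
A properly immersed minimal surface $S$ in $\E$ that lies on one side of a plane is a plane parallel to it.
\end{pro}

\begin{proof}
We only need to consider the planes defined by $s=s_{\varphi,t}$, and we use adapted coordinates. The translations in $s$ are isometries. After replacing $s$ by $\pm s+{\rm const}$, we have $\inf_Ss=0$. Assume that $S$ is not a plane. By the maximum principle, $s>0$ on $S$. By properness, $S$ misses $\{|q|\leq1,\ 0\leq s\leq\delta\}$ for every small $\delta>0$.

We claim that if $\delta$ is small enough, then for every $R\geq2$ there is a minimal graph $\sigma_R$ over $\{1\leq|q|\leq R\}$, with $\sigma_R=\delta$ on $|q|=1$ and $\sigma_R=0$ on $|q|=R$. To see this, cut off the remainder of the second order Taylor expansion of $\Phi$ at $p=0$. This gives a field $\widetilde B$ that agrees with the field $B$ of \eqref{mse} for small $|p|$, is linear in $p$ for large $|p|$, and is uniformly elliptic.

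The Dirichlet problem for ${\rm div}\,\widetilde B(q,\nabla\sigma)=0$ with the above data has a smooth solution $\sigma_R$, and $0\leq\sigma_R\leq\delta$. Since $\widetilde B(q,0)=0$, the function $\sigma_R/\delta$ solves an equation whose structure constants do not depend on $\delta$. The interior and boundary gradient estimates \cite{GT} give $|\nabla\sigma_R|\leq C_1\delta$, with $C_1$ independent of $R$ and $\delta$. So $\sigma_R$ solves \eqref{mse} when $\delta$ is small, as claimed.

Fix such a $\delta$. The function $\sigma_R$ solves \eqref{lin} with ${\bf b}=0$. Testing this equation with $\sigma_R-\delta(1-\log|q|/\log R)$ we get $\int|\nabla\sigma_R|^2\leq C_2/\log R$. Together with the gradient bound, this shows that $\sigma_R\to\delta$ locally uniformly as $R\to\infty$.

Take $(q_0,s_0)\in S$ with $s_0<\delta$. Then $|q_0|>1$, and $\sigma_R(q_0)>s_0$ for some large $R$. For $\tau\geq0$, the boundary of the graph of $\sigma_R-\tau$ misses $S$. The graph itself meets $S$ for $\tau=\sigma_R(q_0)-s_0$, and misses $S$ for $\tau\geq\delta$. For the largest $\tau$ at which they meet, the contact is interior and one-sided. By the maximum principle $S$ contains that graph, and hence its boundary. This is a contradiction.
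\end{proof}

\begin{teo}
If $k\leq2$, any two disjoint properly immersed minimal surfaces $S_1,S_2$ in $\E$ are parallel planes.
\end{teo}

\begin{proof}
The barrier construction of Hoffman and Meeks \cite{HM} applies in any complete simply connected $3$-manifold. Minimizing area in a region between $S_1$ and $S_2$, it provides a properly embedded two-sided stable minimal surface $\Pi$ such that each $S_i$ either misses $\Pi$ or has image $\Pi$. By Theorem \ref{main}, $\Pi$ is a plane. By Proposition \ref{half}, each $S_i$ is a plane parallel to $\Pi$.
\end{proof}

\subsection*{The embedded Calabi--Yau problem}

Let $S$ be a complete embedded minimal surface in $X$. We need the following known facts.
\begin{enumerate}
\item[(a)] If $S$ has finite topology, then it has positive injectivity radius \cite[Theorem 1.1]{MP2}.
\item[(b)] If $S$ has positive injectivity radius, then its closure is a minimal lamination \cite{MR}. The two-sided cover of any limit leaf of a minimal lamination is stable \cite{MPR2}.
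\item[(c)] If $S$ has positive injectivity radius, then for all small $r>0$ and all $p\in S$, the component of $S\cap\overline B(p,r)$ through $p$ is a compact disk with boundary in $\partial B(p,r)$. This is the chord-arc theorem of \cite{MR}.
\item[(d)] For all small $r>0$ there are $\delta,C_1>0$ with the following property. If a compact embedded minimal disk through $p$, contained in $\overline B(p,r)$ and with boundary in $\partial B(p,r)$, misses a properly embedded minimal surface that meets $B(p,\delta)$, then $|A|(p)\leq C_1$. This is the one-sided curvature estimate \cite[Corollary 0.4]{CM2}, in the Riemannian form used in \cite{MR}.
\end{enumerate}

\begin{teo}\label{CY}
If $k\leq2$, every complete embedded minimal surface in $\E$ of finite topology, or of positive injectivity radius, is properly embedded.
\end{teo}

\begin{proof}
Once the limit leaves are known, we can follow the scheme of \cite{MR,DMR}. By (a) we may assume that the surface $S$ has positive injectivity radius. Suppose that it is not proper.

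By (b), the closure of $S$ is a lamination that has limit leaves. These leaves are complete, so by Theorem \ref{main} they are planes, and by Lemma \ref{lemplanes} they are parallel. The surface $S$ is not one of them, since planes are proper. Let $(q,s)$ be coordinates adapted to these planes. The union of the limit leaves is closed, and $S$ is connected. So, after replacing $s$ by $\pm s+{\rm const}$, the surface $S$ is properly embedded in a region $\{0<s<s_1\}$, with $s_1\leq\infty$, and it accumulates on the plane $\{s=0\}$.

By (c) and (d), the second fundamental form of $S$ is bounded on $\{s<s_2\}$ for some $s_2>0$. The gradient and Hessian of $s$ are bounded on $X$. Hence there are $\ell_0,C_2>0$ such that $|s''|\leq C_2$ along every unit speed geodesic of $S$ of length $\ell_0$ that starts in $\{s<s_2/2\}$. As $s>0$ on $S$, Taylor's formula gives at the initial point
$$|\nabla^Ss|\leq\frac s\ell+\frac{C_2\ell}2\qquad\text{for all }0<\ell\leq\ell_0 .$$
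So $|\nabla^Ss|\to0$ uniformly as $s\to0$. We can therefore choose a regular value $\delta<s_1$ of $s|_S$ such that $S\cap\{s\leq\delta\}$ is locally a graph $s=\sigma(q)$ with $|\nabla\sigma|\leq1$. Let $\Omega$ be a component of $S\cap\{s\leq\delta\}$. Its boundary, which may be empty, lies in $\{s=\delta\}$.

We claim that $q$ is injective on $\Omega$. If not, some line $q={\rm const}$ contains two consecutive points $p,p'$ of $\Omega$, with $s(p)<s(p')$. Go along this line from just below $p$ to just below $p'$. Then return along a path of $\Omega$ from $p'$ to $p$, pushed slightly in the direction of $-\partial_s$. The resulting loop lies in the simply connected region $\{0<s<\delta\}$, and it crosses $\Omega$ transversally exactly once. This is impossible, because the interior of $\Omega$ is properly embedded in that region.

Fix $p_0\in\Omega$, and let $d$ be the intrinsic distance to $p_0$ in $S$. The map $q$ is Lipschitz on $X$, and on $\Omega$ it is injective with Jacobian bounded below. Hence the compact sets $\Omega\cap\{d\leq R\}$ have area at most $C_3R^2$. So the logarithmic cutoff functions $\chi_R$, equal to $1$ for $d\leq R$, to $2-\log d/\log R$ for $R\leq d\leq R^2$, and to $0$ for $d\geq R^2$, satisfy $\int_\Omega|\nabla\chi_R|^2\to0$.

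By \eqref{lin}, for a large constant $\lambda$ the function $v=\exp(\lambda(\delta-\sigma))-1$ satisfies ${\rm div}({\bf a}\nabla v)\geq0$ on $\Omega$. It is bounded and non-negative, and it vanishes on $\partial\Omega$. Testing with $v\chi_R^2$ we obtain
$$\int_\Omega|\nabla v|^2\chi_R^2\leq C_4\int_\Omega v^2|\nabla\chi_R|^2\longrightarrow0 .$$
Thus $s$ is constant on $\Omega$. This is a contradiction, since $\delta$ is a regular value and $\Omega$ has non-empty interior.
\end{proof}

In $\SU$, Theorem \ref{main} leaves no room for limit leaves, and so (a) and (b) give the following statement. For non-negative scalar curvature it was proved in \cite{MP2}.

\begin{cor}
If $k\leq2$, every complete embedded minimal surface in $\SU$ of finite topology, or of positive injectivity radius, is compact.
\end{cor}

\begin{thebibliography}{MPR2}

\bibitem[dCP]{dCP} M. do Carmo, C.K. Peng, Stable complete minimal surfaces in $\R^3$ are planes, {\it Bull. Amer. Math. Soc.} {\bf 1} (1979), 903--906.

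\bibitem[Cas]{Cas} P. Castillon, An inverse spectral problem on surfaces, {\it Comment. Math. Helv.} {\bf 81} (2006), 271--286.

\bibitem[CM1]{CM1} T.H. Colding, W.P. Minicozzi II, Estimates for parametric elliptic integrands, {\it Int. Math. Res. Not.} (2002), 291--297.

\bibitem[CM2]{CM2} T.H. Colding, W.P. Minicozzi II, The space of embedded minimal surfaces of fixed genus in a 3-manifold IV; Locally simply connected, {\it Ann. of Math.} {\bf 160} (2004), 573--615.

\bibitem[CM3]{CM3} T.H. Colding, W.P. Minicozzi II, The Calabi--Yau conjectures for embedded surfaces, {\it Ann. of Math.} {\bf 167} (2008), 211--243.

\bibitem[CMT]{CMT} B. Coskunuzer, W.H. Meeks III, G. Tinaglia, Non-properly embedded $H$-planes in $\mathbb{H}^2\times\R$, {\it Math. Ann.} {\bf 370} (2018), 1491--1512.

\bibitem[DMR]{DMR} B. Daniel, W.H. Meeks III, H. Rosenberg, Half-space theorems and the embedded Calabi--Yau problem in Lie groups, arXiv:1012.1986.

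\bibitem[FCS]{FCS} D. Fischer-Colbrie, R. Schoen, The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature, {\it Comm. Pure Appl. Math.} {\bf 33} (1980), 199--211.

\bibitem[GT]{GT} D. Gilbarg, N.S. Trudinger, {\it Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[HM]{HM} D. Hoffman, W.H. Meeks III, The strong halfspace theorem for minimal surfaces, {\it Invent. Math.} {\bf 101} (1990), 373--377.

\bibitem[Man]{Man} J.M. Manzano, Total curvature and area growth of entire minimal graphs in Heisenberg space, arXiv:2611.31046.

\bibitem[MaPR]{MaPR} J.M. Manzano, J. P\'erez, M.M. Rodr\'{\i}guez, Parabolic stable surfaces with constant mean curvature, {\it Calc. Var. Partial Differential Equations} {\bf 42} (2011), 137--152.

\bibitem[MP1]{MP1} W.H. Meeks III, J. P\'erez, Constant mean curvature surfaces in metric Lie groups, {\it Contemp. Math.} {\bf 570} (2012), 25--110.

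\bibitem[MP2]{MP2} W.H. Meeks III, J. P\'erez, Finite topology minimal surfaces in homogeneous three-manifolds, {\it Adv. Math.} {\bf 312} (2017), 185--197.

\bibitem[MPR1]{MPR1} W.H. Meeks III, J. P\'erez, A. Ros, Stable constant mean curvature surfaces, in {\it Handbook of Geometric Analysis, No. 1}, International Press, 2008, 301--380.

\bibitem[MPR2]{MPR2} W.H. Meeks III, J. P\'erez, A. Ros, Limit leaves of an $H$ lamination are stable, {\it J. Differential Geom.} {\bf 84} (2010), 179--189.

\bibitem[MPT]{MPT} W.H. Meeks III, J. P\'erez, G. Tinaglia, Constant mean curvature surfaces, {\it Surv. Differ. Geom.} {\bf 21} (2016), 179--287.

\bibitem[MR]{MR} W.H. Meeks III, H. Rosenberg, The minimal lamination closure theorem, {\it Duke Math. J.} {\bf 133} (2006), 467--497.

\bibitem[Mil]{Mil} J. Milnor, Curvatures of left invariant metrics on Lie groups, {\it Adv. Math.} {\bf 21} (1976), 293--329.

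\bibitem[Pog]{Pog} A.V. Pogorelov, On the stability of minimal surfaces, {\it Soviet Math. Dokl.} {\bf 24} (1981), 274--276.

\bibitem[RT]{RT} M.M. Rodr\'{\i}guez, G. Tinaglia, Nonproper complete minimal surfaces embedded in $\mathbb{H}^2\times\R$, {\it Int. Math. Res. Not.} (2015), 4322--4334.

\bibitem[Zan]{Zan} Y. Zang, Constructions of helicoidal minimal surfaces and minimal annuli in $\widetilde{E(2)}$, arXiv:2203.16206.

\end{thebibliography}

\end{document}
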